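\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\supph}{supph}
\DeclareMathOperator{\Tho}{Tho}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\thick}{\mathbb{T}}
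\newcommand{\smashing}{\mathbb{S}}
\newcommand{\infl}{\mathsf{I}}
\newcommand{\cont}{\mathsf{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\title[The telescope conjecture via residue fields]
{The telescope conjecture for algebraic stacks via residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hall and Rydh that classifies thick
and smashing tensor ideals on algebraic stacks. It rests on a maximal ideal
argument and Krull's intersection theorem, and it does not assume the affine
case.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a quasi-compact and quasi-separated algebraic stack, with unbounded
derived category $\Dqc(X)$. One would like to read off the tensor ideals of
$\Dqc(X)$ from the topological space $|X|$. Over a noetherian ring, Hopkins
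\cite{Hop87} and Neeman \cite{Nee92} showed that supports classify the thick
subcategories of perfect complexes. Neeman also proved the \emph{telescope
conjecture} there: every smashing subcategory is generated by perfect
complexes. For tensor ideals, the first result was extended to quasi-compact
and quasi-separated schemes by Thomason \cite{Tho97}, and the second to
noetherian schemes by Alonso--Jerem\'ias--Souto \cite{AJS04} and Balmer--Favi
\cite{BF11}. Hall and Rydh \cite{HR17b} extended both to stacks. We will prove
their theorem directly, assuming none of these results.

Three partially ordered classes are involved. The first, $\Tho(X)$, consists
of the \emph{Thomason subsets} of $|X|$: the unions of closed subsets with
quasi-compact complement. The second, $\thick(X)$, consists of the thick
tensor ideals of the category $\Dqc(X)^c$ of compact objects. The third,
$\smashing(X)$, consists of the smashing tensor ideals of $\Dqc(X)$ (see
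\S\ref{S:ideals}). Write $\supph(P)$ for the union of the supports of the
cohomology sheaves of $P$, and $\langle\cC\rangle$ for the localizing
subcategory generated by $\cC$. For $E\in\Tho(X)$, $\cC\in\thick(X)$ and
$\cS\in\smashing(X)$, put
\begin{align*}
\cI_X(E)&=\{P\in\Dqc(X)^c : \supph(P)\subseteq E\}, &
\infl_X(\cC)&=\langle\cC\rangle,\\
\varphi_X(\cC)&=\textstyle\bigcup_{P\in\cC}\supph(P), &
\cont_X(\cS)&=\cS\cap\Dqc(X)^c.
\end{align*}
The most concrete case is that of a group action.

\begin{maintheorem}[Hall--Rydh]\label{main:equivariant}
Let $G$ be an affine algebraic group over a field $k$, acting on a
quasi-projective $k$-variety $V$. Assume one of the following:
\begin{enumerate}
\item $k$ has characteristic zero, and either $V$ is semi-normal or the action
is linearizable;
\item $G^0$ is of multiplicative type, and the number of geometric components
of $G$ is invertible in $k$.
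\end{enumerate}
Then the formulas above give bijections between the Thomason subsets of
$[V/G]$, the thick tensor ideals of $G$-equivariant perfect complexes on $V$,
and the smashing tensor ideals of $\D(\mathsf{QCoh}^G(V))$.
\end{maintheorem}

This is an instance of the main theorem of \cite{HR17b}, which is our subject.

\begin{maintheorem}[Hall--Rydh]\label{main:stack}
Let $X$ be a quasi-compact and quasi-separated algebraic stack such that
$\Dqc(X)$ is compactly generated.
\begin{enumerate}
\item\label{main:maps} The formulas above define order preserving maps
\[
\xymatrix{\Tho(X) \ar@<.5ex>[r]^-{\cI_X} &
\thick(X) \ar@<.5ex>[l]^-{\varphi_X} \ar@<.5ex>[r]^-{\infl_X} &
\smashing(X), \ar@<.5ex>[l]^-{\cont_X}}
\]
and $\cont_X\circ\infl_X=\Id$.
\item\label{main:thick} Under the Thomason condition, $\cI_X$ and $\varphi_X$
are inverse bijections.
\item\label{main:telescope} Under the Thomason condition, and for $X$
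noetherian, $\infl_X$ and $\cont_X$ are inverse bijections.
\end{enumerate}
\end{maintheorem}

The \emph{Thomason condition} asks that $\Dqc(X)$ be compactly generated and
that each closed subset of $|X|$ with quasi-compact complement be of the form
$\supph(P)$ with $P$ perfect. Many examples are given in \cite{HR17a}. Note
that $\cO_X$ need not be compact.

Special cases of these theorems appeared earlier in \cite{DS13,Ant14,Hal16}.
The proof in \cite{HR17b} is a reduction to affine schemes. It uses the lattice
of idempotents of Balmer--Favi and a descent theorem for Thomason subsets,
which comes from Chevalley's theorem for stacks. The affine theorems are then
quoted. Their original proofs use tensor nilpotence, noetherian approximation
and the structure theory of injective modules.

Other routes to some of these ingredients are now known. Thomason's theorem
is proved without tensor nilpotence in \cite{KP17} and \cite{Ste26}.
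Barthel--Castellana--Heard--Sanders \cite{BCHS24} use the homological spectrum
to deduce the Hopkins--Neeman theorem from the fact that residue fields detect
non-zero complexes. Hrbek \cite{Hrb23} recovers the telescope conjecture for
noetherian schemes from a separation property of local rings, by means of
purity and definable ideals. Abstract descent theorems are in
\cite[\S10]{BCHNPS}.

The proof below needs none of these tools. A smashing tensor ideal is the
kernel of $-\otimes f$ for a triangle $e\to\cO_X\to f\to e[1]$ with
$e\otimes f=0$. As in \cite{HR17b}, we pull this triangle back to a ring $R$.
There we make two observations.
\begin{itemize}
\item Suppose $M\otimes f\neq0$. An ideal $I$ that is maximal subject to
$M\otimes f\otimes R/I\neq0$ is a prime at which $M\otimes f$ has non-zero
fiber. Such an ideal exists if $R$ is noetherian and, by Zorn's lemma, also if
$M$ is perfect. This one argument shows that supports determine thick tensor
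ideals and, on noetherian stacks, smashing tensor ideals.
\item Suppose $(R,\fm)$ is noetherian and local, and $f$ has non-zero closed
fiber. Then the kernel of $R\to H^0(f)$ lies in $\bigcap_n\fm^n=0$. This shows
that the support of a smashing tensor ideal on a noetherian stack is a
Thomason subset.
\end{itemize}
Supports are defined on $X$ from the start, so no ideals or subsets have to be
descended. The closest antecedents of the two observations are
\cite{Nee92,Tho97,BCHS24} and \cite{Hrb23}, respectively; see
Remark~\ref{R:credit}.

\subsection*{Assumptions and conventions}
Algebraic stacks are as in \cite{Stacks}; noetherian stacks are in particular
quasi-compact and quasi-separated. Rings are commutative. Tensor products and
pullbacks are derived, and coproducts are small. Beyond textbook algebra and
geometry, the proof of Theorem~\ref{main:stack} quotes only the general
localization theorem (Theorem~\ref{T:localization}) and the foundational facts
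(D1)--(D3) of \S\ref{S:supports}.

\section{Tensor ideals and idempotents}\label{S:ideals}
This section contains the formal part of the argument. The material is
standard; see \cite{Ric97}, \cite[\S3.3]{HPS97}, \cite[\S2]{BF11} and, for a
unit that is not compact, \cite[\S2]{HR17b}.

Let $\cT$ be a compactly generated triangulated category and let $\cT^c$ be
its subcategory of compact objects. A triangulated subcategory is \emph{thick}
if it is closed under summands, and \emph{localizing} if it is closed under
coproducts. Write $\cS^\perp$ for the class of objects $t$ with $\Hom(s,t)=0$
for all $s\in\cS$. A localizing subcategory $\cS$ is \emph{smashing} if
$\cS^\perp$ is closed under coproducts and every $t\in\cT$ lies in a triangle
\begin{equation}\label{E:bousfield}
t'\to t\to t''\to t'[1],\qquad t'\in\cS,\quad t''\in\cS^\perp.
\end{equation}
For the following theorem, see \cite[Thm.~2.1]{Nee96} and
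\cite[4.9.1 and 5.2.1]{Kra10}.

\begin{theorem}[Localization]\label{T:localization}
We have $\langle\cT^c\rangle=\cT$. If $\cC\subseteq\cT^c$ is thick, then
$\langle\cC\rangle\cap\cT^c=\cC$, and the triangles \eqref{E:bousfield} exist
for $\cS=\langle\cC\rangle$.
\end{theorem}

Now let $\cT$ also carry a symmetric monoidal structure $(\otimes,1)$ that is
exact and preserves coproducts in each variable. Assume that compact objects
are \emph{rigid}, that is, strongly dualizable. For rigid $d$ with dual
$d^\vee$, the functor $d^\vee\otimes-$ is both left and right adjoint to
$d\otimes-$. If $c$ is compact, then so is $d\otimes c$, because
$\Hom(d\otimes c,-)=\Hom(c,d^\vee\otimes-)$. In particular, $\cT^c$ is closed
under $\otimes$. A \emph{tensor ideal} of $\cT$ (resp.\ $\cT^c$) is a
triangulated subcategory stable under tensoring with objects of $\cT$ (resp.\
$\cT^c$).

\begin{corollary}\label{C:inflation}
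If $\cC$ is a thick tensor ideal of $\cT^c$, then $\langle\cC\rangle$ is a
smashing tensor ideal of $\cT$ and $\langle\cC\rangle\cap\cT^c=\cC$.
\end{corollary}
\begin{proof}
The class $\langle\cC\rangle^\perp=\cC^\perp$ is closed under coproducts,
since $\cC\subseteq\cT^c$. By Theorem~\ref{T:localization}, only the ideal
property remains. For each $t$, the objects $s$ with
$s\otimes t\in\langle\cC\rangle$ form a localizing subcategory. For $t\in\cC$
it contains $\cT^c$, so it is $\cT$. Hence for arbitrary $t$ it contains
$\cC$, and so it contains $\langle\cC\rangle$.
\end{proof}

An \emph{idempotent triangle} is a triangle
$e\to1\xrightarrow{\lambda}f\to e[1]$ with $e\otimes f=0$. Exact tensor
functors preserve idempotent triangles.

\begin{lemma}\label{L:idempotent}
For every smashing tensor ideal $\cS$ of $\cT$ there is an idempotent triangle
$e\to1\to f\to e[1]$ with $\cS=\ker(-\otimes f)$.
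\end{lemma}
\begin{proof}
Take the triangle \eqref{E:bousfield} of $1$, so that $e\in\cS$ and
$f\in\cS^\perp$. The objects $t$ with $t\otimes f\in\cS^\perp$ form a
localizing subcategory. It contains every compact $c$, because
$\Hom(s,c\otimes f)=\Hom(c^\vee\otimes s,f)=0$ for $s\in\cS$. It is therefore
$\cT$. So if $t\in\cS$, then $t\otimes f\in\cS\cap\cS^\perp=0$; in particular
$e\otimes f=0$. Conversely, if $t\otimes f=0$, then
$t\simeq t\otimes e\in\cS$.
\end{proof}

\section{Supports}\label{S:supports}
In this section, we set up supports on a quasi-compact and quasi-separated
algebraic stack $X$. We use the following facts from
\cite[\S1 and Lems.~4.3, 4.4, 4.8]{HR17a}.
\begin{itemize}
\item[(D1)] The category $\Dqc(X)$ has coproducts, its tensor product
preserves them, and $\Dqc(\Spec R)\simeq\D(R)$. A morphism $g\colon Y\to X$
induces an exact tensor functor $g^*\colon\Dqc(X)\to\Dqc(Y)$, compatibly with
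composition. It preserves coproducts and perfect complexes. If $g$ is smooth
and surjective, then $g^*M=0$ implies $M=0$.
\item[(D2)] Compact objects of $\Dqc(X)$ are perfect, and perfect complexes
are rigid.
\item[(D3)] If $P$ is perfect, then $\supph(P)$ is closed with quasi-compact
complement. A point $x\colon\Spec k\to X$ lies in it if and only if
$x^*P\neq0$ (Nakayama's lemma).
\end{itemize}

For any $M\in\Dqc(X)$, define
\[
\supp(M)=\{x\in|X| : x^*M\neq0\}.
\]
The condition is independent of the representative $x\colon\Spec k\to X$,
because field extensions are faithfully flat. For a class of objects $\cC$,
let $\supp(\cC)$ be the union of the supports of its members. By (D3), we have
$\supp(P)=\supph(P)$ for perfect $P$. Moreover,
\begin{align}
\supp(g^*M)&=g^{-1}(\supp(M)),\label{E:pullback}\\
\supp(M\otimes N)&=\supp(M)\cap\supp(N),\label{E:tensor}\\
\supp(\langle\cC\rangle)&=\supp(\cC).\label{E:generated}
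\end{align}
The first formula is immediate, the second is the K\"unneth formula over a
field, and the third holds because each $\ker(x^*)$ is localizing.

\begin{lemma}\label{L:complement}
Let $e\to\cO_X\to f\to e[1]$ be an idempotent triangle in $\Dqc(X)$ and let
$\cS=\ker(-\otimes f)$. Then $\supp(\cS)=|X|\setminus\supp(f)$.
\end{lemma}
\begin{proof}
By \eqref{E:tensor}, the sets $\supp(\cS)$ and $\supp(f)$ are disjoint. If
$x^*f=0$, then $x^*e\simeq x^*\cO_X\neq0$, and $e\in\cS$.
\end{proof}

\section{Idempotents over a ring}\label{S:rings}
We now prove the two observations of the Introduction. Let $R$ be a ring. For
$N\in\D(R)$, the set $\supp(N)$ consists of the primes $\fp$ with
$N\otimes\kappa(\fp)\neq0$, where $\kappa(\fp)$ is the residue field.

\begin{lemma}\label{L:maximal}
Let $N\in\D(R)$ and let $I$ be maximal among the ideals with
$N\otimes R/I\neq0$. Then $I$ is prime and $I\in\supp(N)$.
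\end{lemma}
\begin{proof}
Clearly $I\neq R$. For $a\in R\setminus I$, consider the exact sequence
\[
0\to R/(I:a)\xrightarrow{\;a\;}R/I\to R/(I+aR)\to0.
\]
By maximality, $N\otimes-$ kills the third term, so it turns the first map
into an isomorphism. Thus $N\otimes R/(I:a)\neq0$, and maximality gives
$(I:a)=I$. Hence $I$ is prime, and every $a\notin I$ acts invertibly on
$N\otimes R/I$. Localizing at $I$, we get
$N\otimes\kappa(I)\simeq N\otimes R/I\neq0$.
\end{proof}

For the rest of the section, fix an idempotent triangle
$e\to R\xrightarrow{\lambda}f\to e[1]$ in $\D(R)$.

\begin{proposition}\label{P:detection}
Let $M\in\D(R)$, and assume that $R$ is noetherian or that $M$ is perfect. If
$M\otimes f\neq0$, then $\supp(M\otimes f)\neq\emptyset$.
\end{proposition}
\begin{proof}
Put $N=M\otimes f$ and let $\Sigma$ be the set of ideals $I$ with
$N\otimes R/I\neq0$. It contains the zero ideal. By Lemma~\ref{L:maximal}, we
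need only find a maximal element of $\Sigma$. There is one if $R$ is
noetherian, so assume that $M$ is perfect.

Let $u=M\otimes\lambda\colon M\to N$ and let $u_I$ be its composite with
$N\to N\otimes R/I$. We claim that
\[
I\in\Sigma\iff u_I\neq0.
\]
If $I\notin\Sigma$, then the target of $u_I$ is zero. Conversely, suppose that
$u_I=0$, and denote base change $\D(R)\to\D(R/I)$ by a bar. The map
$\bar u\colon\bar M\to\bar N$ is adjoint to $u_I$, so $\bar u=0$. But
$\bar u\otimes\bar f$ is an isomorphism, because $\bar e\otimes\bar f=0$. Its
source $\bar M\otimes\bar f=\bar N$ must then vanish, that is, $I\notin\Sigma$.

Now let $F$ be a K-flat complex representing $M^\vee\otimes N$. Since $M$ is
perfect, $\Hom(M,N\otimes R/I)=H^0(F/IF)$, and $u_I$ is the image of
$u\in H^0(F)$. If $I$ is the union of a non-empty chain $(I_\alpha)$ in
$\Sigma$, then $H^0(F/IF)=\varinjlim_\alpha H^0(F/I_\alpha F)$. As no
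$u_{I_\alpha}$ is zero, neither is $u_I$. Thus $I\in\Sigma$, and Zorn's lemma
applies.
\end{proof}

\begin{proposition}\label{P:generization}
If $R$ is noetherian, then $\supp(f)$ is stable under generization.
\end{proposition}
\begin{proof}
Let $\fp\subseteq\fq$ be primes with $\fq\in\supp(f)$. After base change to
$R_\fq/\fp R_\fq$, we may assume that $R$ is a local domain with maximal ideal
$\fq$ and that $\fp=0$. Since $e\otimes f=0$, formula \eqref{E:tensor} gives
$e\otimes R/\fq=0$. Each $R/\fq^n$ has finite length, so $e\otimes R/\fq^n=0$
as well. The bottom map in the commutative square
\[
\xymatrix{R\ar[r]^-{\lambda}\ar[d] & H^0(f)\ar[d]\\
R/\fq^n\ar[r] & H^0(f\otimes R/\fq^n)}
\]
is therefore bijective. So the kernel of the top map lies in
$\bigcap_n\fq^n$, which is zero by Krull's intersection theorem. Localizing,
we find that the fraction field $\kappa(\fp)$ embeds in
$H^0(f\otimes\kappa(\fp))$. Hence $\fp\in\supp(f)$.
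\end{proof}

\begin{remark}\label{R:credit}
The noetherian case of Proposition~\ref{P:detection} is
\cite[Lem.~2.12]{Nee92} (see also \cite{Has08}), and Lemma~\ref{L:maximal} is
the familiar argument that a maximal counterexample is prime. The perfect case
can also be deduced from Thomason's nilpotence theorem
\cite[Thm.~3.6]{Tho97}. The point here is that the same lemma proves it over
any ring. The use of such detection statements to classify thick tensor ideals
is the theme of \cite{BCHS24}.

The link between adic separation and the telescope conjecture goes back to
Keller's counterexample \cite{Kel94} and was developed by Hrbek
\cite[\S6]{Hrb23}. Proposition~\ref{P:generization} is an elementary form of
that link. It fails for a non-discrete valuation ring $(R,\fm)$ of rank one,
where $\fm\to R\to R/\fm\to\fm[1]$ is an idempotent triangle.
\end{remark}

\section{Thick tensor ideals on algebraic stacks}\label{S:thick}
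In this section and the next, $X$ is a quasi-compact and quasi-separated
algebraic stack with $\Dqc(X)$ compactly generated. By (D1) and (D2), the
results of \S\ref{S:ideals} apply to $\Dqc(X)$. Fix a smooth surjection
$\pi\colon\Spec R\to X$; the ring $R$ is noetherian if $X$ is.

The four maps of Theorem~\ref{main:stack} are well defined. For $\varphi_X$
this follows from (D2) and (D3), for $\cI_X$ from \eqref{E:tensor} and the
exactness of the functors $x^*$, and for $\infl_X$ from
Corollary~\ref{C:inflation}. For $\cont_X$ it holds because $\Dqc(X)^c$ is
closed under $\otimes$. Both classifications will come from the following
membership test.

\begin{theorem}\label{T:membership}
Let $\cS\in\smashing(X)$ and $M\in\Dqc(X)$. Assume that $X$ is noetherian or
that $M$ is perfect. Then $M\in\cS$ if and only if
$\supp(M)\subseteq\supp(\cS)$.
\end{theorem}
\begin{proof}
Necessity is clear. Suppose that $\supp(M)\subseteq\supp(\cS)$, and write
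$\cS=\ker(-\otimes f)$ as in Lemma~\ref{L:idempotent}. By
Lemma~\ref{L:complement} and \eqref{E:tensor}, the object $M\otimes f$ has
empty support. By \eqref{E:pullback}, so does $\pi^*M\otimes\pi^*f$, which is
then zero by Proposition~\ref{P:detection}. Hence $M\otimes f=0$ by (D1), that
is, $M\in\cS$.
\end{proof}

\begin{corollary}\label{C:thick}
We have $\cI_X\circ\varphi_X=\Id$. Under the Thomason condition, also
$\varphi_X\circ\cI_X=\Id$.
\end{corollary}
\begin{proof}
Let $\cC\in\thick(X)$. By Corollary~\ref{C:inflation} and \eqref{E:generated},
$\langle\cC\rangle$ is a smashing tensor ideal with support $\varphi_X(\cC)$.
Theorem~\ref{T:membership} then gives
\[
\cI_X(\varphi_X(\cC))=\langle\cC\rangle\cap\Dqc(X)^c=\cC.
\]

Now assume the Thomason condition and let $E\in\Tho(X)$. Clearly
$\varphi_X(\cI_X(E))\subseteq E$. Given $x\in E$, there is a perfect complex
$P$ with $x\in\supp(P)\subseteq E$. Since
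$\cO_X\in\langle\Dqc(X)^c\rangle$, formula \eqref{E:generated} provides a
compact $Q$ with $x\in\supp(Q)$. Then $P\otimes Q$ is compact and
$x\in\supp(P\otimes Q)\subseteq E$. Thus $x\in\varphi_X(\cI_X(E))$.
\end{proof}

\section{Smashing tensor ideals on noetherian stacks}\label{S:smashing}
By Theorem~\ref{T:membership}, a smashing tensor ideal on a noetherian stack
is determined by its support. It remains to see which supports occur.

\begin{proposition}\label{P:thomason}
If $X$ is noetherian and $\cS\in\smashing(X)$, then $\supp(\cS)\in\Tho(X)$.
\end{proposition}
\begin{proof}
All open subsets of $|X|$ are quasi-compact, so it suffices to show that
$x\in\supp(\cS)$ and $y\in\overline{\{x\}}$ imply $y\in\supp(\cS)$.

We first lift this specialization to $\Spec R$. Choose a prime $\fq$ over $y$.
Since $X$ is quasi-separated, the fiber of $\pi$ over a representative of $x$
is quasi-compact. So $\pi^{-1}(x)$ is the image of $\Spec B$ for some
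$R$-algebra $B$. Since $\pi$ is open, every open neighborhood of $\fq$ meets
$\pi^{-1}(x)$; that is, $B[1/a]\neq0$ for all $a\in R\setminus\fq$. Hence
$B_\fq\neq0$, and any prime of $B_\fq$ contracts to a prime $\fp\subseteq\fq$
over $x$.

Write $\cS=\ker(-\otimes f)$ as in Lemma~\ref{L:idempotent}. By
Lemma~\ref{L:complement} and \eqref{E:pullback}, the preimage of $\supp(\cS)$
in $\Spec R$ is the complement of $\supp(\pi^*f)$. It contains $\fp$, so it
contains $\fq$ by Proposition~\ref{P:generization}. Thus $y\in\supp(\cS)$.
\end{proof}

The theorems of the Introduction now follow.

\begin{proof}[Proof of Theorem~\ref{main:stack}]
We saw in \S\ref{S:thick} that the maps are well defined, and they visibly
preserve inclusions. The rest of \eqref{main:maps} is
Corollary~\ref{C:inflation}, and \eqref{main:thick} is
Corollary~\ref{C:thick}.

For \eqref{main:telescope}, let $\cS\in\smashing(X)$. The set $E=\supp(\cS)$
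is Thomason by Proposition~\ref{P:thomason}, and $\cont_X(\cS)=\cI_X(E)$ by
Theorem~\ref{T:membership}. By \eqref{E:generated} and
Corollary~\ref{C:thick}, the smashing tensor ideal $\infl_X(\cont_X(\cS))$ has
support $\varphi_X(\cI_X(E))=E$. It therefore equals $\cS$, again by
Theorem~\ref{T:membership}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:equivariant}]
This deduction is the one in \cite{HR17b}. The stack $X=[V/G]$ is noetherian
with affine diagonal. In both cases it satisfies the Thomason condition
\cite[Cor.~9.2]{HR17a}, and consequently
$\D(\mathsf{QCoh}^G(V))\simeq\Dqc(X)$ \cite[Thm.~1.2]{HNR19}. The structure
sheaf of $BG$ is compact \cite[Thm.~B]{HR15}. As $X\to BG$ is representable,
quasi-compact and separated, $\cO_X$ is compact too, so the compact objects of
$\Dqc(X)$ are exactly the perfect complexes \cite[\S\S2--4]{HR17a}. Now apply
Theorem~\ref{main:stack}.
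\end{proof}

\end{document}
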